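\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\jump}[1]{\left\llbracket #1\right\rrbracket}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{definition}[lem]{Definition}

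\title{Non-existence for the compressible, inviscid\\ Rayleigh-Taylor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two compressible, inviscid, barotropic fluids in three dimensions, separated by a free interface, near a steady state with the heavier fluid on top. Guo and Tice proved that this problem has no local existence theory with Lipschitz estimates in Sobolev spaces. We prove that existence itself fails. There are compactly supported perturbations of the steady state, compatible to all orders and arbitrarily small in any given Gevrey class of index $s>2$, that launch no piecewise Lipschitz solution on any time interval. They launch no bounded admissible weak solution with a $C^{1,\alpha}$ interface either. The obstruction is local, and such data are generic among velocity perturbations that vanish to infinite order at the interface. The proof combines a Carleman-type estimate for weak solutions of the non-linear problem with a duality argument against normal modes.
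\end{abstract}

\section{Introduction}

\subsection{Formulation in Eulerian coordinates}

We work in the setting of Guo and Tice \cite{GT}. Two immiscible fluids fill the slab $\Omega=\R^2\times(-m,\ell)$, whose points we write as $x=(y,z)$ with $y\in\R^2$. The upper $(+)$ and lower $(-)$ fluids occupy the sets $\{\pm(z-f(y,t))>0\}$, and there their densities and velocities obey
\begin{equation}\label{euler}
\begin{cases}
\dt\rho_\pm+\diverge(\rho_\pm u_\pm)=0,\\
\rho_\pm(\dt u_\pm+u_\pm\cdot\nabla u_\pm)+\nabla P_\pm(\rho_\pm)=-g\rho_\pm e_3.
\end{cases}
\end{equation}
Here $g>0$, and the pressure laws $P_\pm\in C^\infty((0,\infty))$ satisfy $P_\pm'>0$. On the interface $\{z=f\}$ we impose
\begin{equation}\label{jumps}
\dt f=u_\pm\cdot(-\nabla f,1),\qquad P_+(\rho_+)=P_-(\rho_-).
\end{equation}
The normal velocity vanishes on $\partial\Omega$, although we will never use this. We define the enthalpy and the internal energy by
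\[
h_\pm(\rho)=\int_1^\rho\frac{P_\pm'(r)}{r}\,dr,\qquad H_\pm(\rho)=\rho h_\pm(\rho)-P_\pm(\rho),
\]
so that $H_\pm'=h_\pm$ and $H_\pm''>0$.

\subsection{Steady-state solution}

Suppose that $\rho_0^\pm>0$ satisfy
\[
P_+(\rho_0^+)=P_-(\rho_0^-),\qquad \jump{\rho_0}:=\rho_0^+-\rho_0^->0,
\]
and put
\[
\bar\rho_\pm(z)=h_\pm^{-1}\bigl(h_\pm(\rho_0^\pm)-gz\bigr),\quad
\bar p_\pm=P_\pm(\bar\rho_\pm),\quad c_\pm^2=P_\pm'(\bar\rho_\pm),\quad
g_*=\frac{g\jump{\rho_0}}{\rho_0^++\rho_0^-}.
\]
Then $\bar p_\pm'=c_\pm^2\bar\rho_\pm'=-g\bar\rho_\pm$. The Rayleigh-Taylor steady state has $u=0$, $f=0$, and density $\rho_0=\bar\rho_\pm$ and pressure $p_0=\bar p_\pm$ in $\{\pm z>0\}$. As in \cite{GT}, we assume that $m,\ell$ are such that $\rho_0$ is defined and positive on $[-m,\ell]$. We fix $0<z_0<\min\{1,m,\ell\}$ so that both $\bar\rho_\pm$ are defined on $[-z_0,z_0]$ and $\bar\rho_+>\bar\rho_-$ there.

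Only the velocity will be perturbed. Our initial conditions are
\begin{equation}\label{data}
\rho(0)=\rho_0,\qquad u(0)=u_0,\qquad f(0)=0,
\end{equation}
where $u_0$ is a smooth vector field.

\subsection{Local weak solutions and spaces of initial data}

For $y_0\in\R^2$ and $0<r\le z_0$ let
\begin{gather*}
B_r(y_0)=\{\abs{y-y_0}<r,\ \abs z<r\},\qquad Q_r(y_0)=B_r(y_0)\times[0,r),\\
\Sigma_r(y_0)=\{\abs{y-y_0}<r\}\times[0,r).
\end{gather*}
A \emph{test function} on $Q_r(y_0)$ is a Lipschitz function with compact support in $Q_r(y_0)$. It need not vanish at $t=0$.

\begin{definition}\label{weak_def}
An \emph{admissible weak solution} in $Q_R(y_0)$ is a triple $(\rho,u,f)$ with the following properties. The function $f$ is Lipschitz on $\Sigma_R(y_0)$ with $f(\cdot,0)=0$; we have $\rho>0$ and $\rho,1/\rho,u\in L^\infty(Q_R(y_0))$; and, with
\[
\chi_\pm=\one_{\{\pm(z-f)>0\}},\quad p=\sum_\pm\chi_\pm P_\pm(\rho),\quad
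\mathcal E=\tfrac12\rho\abs u^2+\sum_\pm\chi_\pm H_\pm(\rho)+g\rho z,
\]
the relations
\begin{equation}\label{weak}
\begin{cases}
\dt(\chi_\pm\rho)+\diverge(\chi_\pm\rho u)=0,\\
\dt(\rho u)+\diverge(\rho u\otimes u)+\nabla p=-g\rho e_3,\\
\dt\mathcal E+\diverge((\mathcal E+p)u)\le0
\end{cases}
\end{equation}
hold against all test functions (non-negative ones for the inequality), with the initial values given by \eqref{data}.
\end{definition}

\begin{definition}\label{sub_def}
An admissible weak solution is \emph{subcritical} if $\norm{\nabla f(t)}_{L^\infty}\to0$ as $t\to0$ and at least one of the following holds.
\begin{enumerate}
\item[(R1)] For some $\alpha\in(0,1]$, $\nabla f(\cdot,t)$ is bounded in $C^\alpha$, uniformly in $t$.
\item[(R2)] For some $\beta\in(1/2,1]$, $z\mapsto u(y,z,t)$ is bounded in $C^\beta$ on each side of $z=f(y,t)$, uniformly in $(y,t)$.
\end{enumerate}
\end{definition}

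The name refers to the scaling $(x,t,u)\mapsto(\mu x,\mu^{1/2}t,\mu^{1/2}u)$ of gravity waves, which preserves the slope of $f$ and the $C^{1/2}$ seminorm of $u$. Under (R1) the condition $\norm{\nabla f(t)}_{L^\infty}\to0$ is automatic, by interpolation. Note that (R1) asks for no regularity of $\rho$ and $u$, so shocks are allowed.

Let $\cO\subset\R^2$ be open and non-empty. For $1<s<\infty$ define the Gevrey norm
\[
\norm{U}_{G^s}=\sup_{k\ge0}\,(k!)^{-s}\max_{\abs\mu=k}\norm{\partial^\mu U}_{L^\infty(\R^3)}.
\]
Let $\cX^s(\cO)$ be the closure in this norm of the vector fields of finite norm that are compactly supported in $\cO\times(0,\ell/2)$. Let $\cX^\infty(\cO)$ be the closure of $C_c^\infty(\cO\times(0,\ell/2);\R^3)$ under uniform convergence of each derivative. We define $\cX^s_\nabla(\cO)$, $1<s\le\infty$, in the same way, using only gradients of functions compactly supported in $\cO\times(0,\ell/2)$.

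These spaces are completely metrizable. Their elements vanish near $\partial\Omega$ and vanish to infinite order on $\{z=0\}$. The data \eqref{data} then have the same Taylor series as the steady state along the interface and the walls, so they satisfy the compatibility conditions of every order.

\subsection{Summary of main results and plan of paper}

The main theorem of \cite{GT} is that, for each $k\ge3$, the problem lacks a property called $EE(k)$. This property has two parts: all data that are small in $H^k$ launch piecewise $H^3$ solutions on a common time interval, and the $H^3$ norm of the perturbation is bounded by a constant times the $H^k$ norm of the data. The proof uses the linear form of this bound to pass to the linearized equations. It leaves open whether all smooth compatible data launch solutions, and whether these depend continuously on the data.

Our main result, Theorem \ref{main}, shows that the existence part already fails:
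\begin{quote}
\emph{Let $2<s\le\infty$. For all $u_0$ in a dense $G_\delta$ subset of $\cX^s(\cO)$, or of $\cX^s_\nabla(\cO)$, there is no subcritical solution in $Q_R(y_0)$ for any $y_0\in\bar\cO$ and any $R>0$.}
\end{quote}
No estimate, uniqueness, or common time of existence is assumed. Piecewise Lipschitz solutions are locally subcritical, so these data launch no solution in the class used in \cite{GT}. This is Corollary \ref{lagrangian}, which contains the failure of $EE(k)$ for all $k$. Since the result is local, it also holds in a horizontally periodic slab.

The results that we know of for compressible interfaces are of the same kind as that of \cite{GT}. Duan, Jiang, and Jiang \cite{DJJ} include rotation, and Xie and Zhao \cite{XZ} rule out Lipschitz dependence for the Kelvin-Helmholtz problem. More is known for incompressible fluids. Analytic data launch solutions \cite{SS}, ill-posedness goes back to Ebin \cite{E1,E2} (see \cite{Hao} for a recent extension), and Desjardins and Grenier \cite{DG} prove non-linear instability.

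Closest in spirit to our theorem are the results of Lebeau \cite{Leb}, Wu \cite{Wu}, and Kamotski and Lebeau \cite{KL}, surveyed in \cite{BL}. They show that a mildly regular interface between two-dimensional, incompressible, irrotational fluids is necessarily smooth or analytic, which obstructs existence. They rely on a closed system on the interface that is elliptic where the fluids slip past each other. In our problem there is no initial slip, and the interface is coupled to sound waves and vorticity in the bulk, which enjoy no smoothing. For non-linear first-order systems without an interface, instability and non-existence caused by a lack of hyperbolicity are studied in \cite{Met,Mor,NT}.

The proof has two parts. In Theorem \ref{carleman} we show that any subcritical solution obeys an exponentially weighted estimate in terms of its data. The principle that an a priori bound restores H\"older stability to an ill-posed problem is classical \cite{John}, as is the use of Carleman weights. We implement it with the relative energy of Dafermos \cite{Daf} and with divergence-free test fields built from the solution's own interface. In Proposition \ref{criterion} we then test the equations against a normal mode that decays faster than the weight, in the spirit of the Lax-Mizohata theorem \cite{Lax,Miz}. Roughly speaking, if a solution exists and the data have size $a$, then their component along a sufficiently unstable mode is at most of size $a^{4/3}$. A small sound wave placed just above the interface violates this condition.

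The index $s=2$ is the one at which the Gevrey decay $\exp(-\abs\xi^{1/s})$ balances the growth $\exp(ct\sqrt{\abs\xi})$ found in \cite{GT}. We make no claim for $s\le2$. Nor do we exclude solutions in which the fluids mix, such as those constructed for incompressible fluids in \cite{GKS}.

Section 2 rewrites the weak formulation relative to the steady state. Section 3 constructs the normal modes and the initial data. Section 4 proves the weighted estimate, and Section 5 proves non-existence.

We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. The constant may depend on the steady state, on $s$, and on the bounds in Definitions \ref{weak_def} and \ref{sub_def} for the solution under consideration.

\section{Formulation relative to the steady state}

\subsection{Relative energy and a duality identity}

Let $(\rho,u,f)$ be an admissible weak solution. Define
\begin{gather*}
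\sigma=\rho-\sum_\pm\chi_\pm\bar\rho_\pm,\qquad q=p-\sum_\pm\chi_\pm\bar p_\pm,\qquad
L=\chi_--\one_{\{z<0\}},\qquad V=(\bar p_--\bar p_+)L,\\
E=\tfrac12\rho\abs u^2+\sum_\pm\chi_\pm\bigl(H_\pm(\rho)-H_\pm(\bar\rho_\pm)-h_\pm(\bar\rho_\pm)\sigma\bigr).
\end{gather*}
The function $L$ equals $1$ on $\{0<z<f\}$, equals $-1$ on $\{f<z<0\}$, and vanishes elsewhere. The difference $\bar p_--\bar p_+$ vanishes at $z=0$ and has derivative $g(\bar\rho_+-\bar\rho_-)>0$. Together with the bounds on $\rho$, this gives
\begin{equation}\label{equiv}
V\approx\abs z\abs L,\qquad E\approx\abs u^2+\sigma^2,\qquad
\Bigl|q-\sum_\pm\chi_\pm c_\pm^2\sigma\Bigr|\lesssim\sigma^2.
\end{equation}
Since $u$ and $\sigma$ are bounded, we may fix $\kappa\in(0,1)$ so that $\kappa\abs{(E+q)u}\le E/2$.

Our first result controls the bulk energy $E$ by the potential energy $V$ that the interface releases.

\begin{lem}\label{energy}
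If $\phi\ge0$ is a test function with $\abs{\nabla\phi}\le-\kappa\dt\phi$, then
\[
\iint\abs{\dt\phi}E\le2\iint\abs{\dt\phi}V+\int\rho_0\abs{u_0}^2\phi(0).
\]
\end{lem}
\begin{proof}
We have $h_\pm(\rho_0^\pm)=h_\pm(\bar\rho_\pm)+gz$ and $\sum\chi_\pm\bar p_\pm=p_0+V$. Hence
\[
\mathcal E-\sum_\pm h_\pm(\rho_0^\pm)\chi_\pm\rho=E-\sum_\pm\chi_\pm\bar p_\pm=E-V-p_0.
\]
Subtracting the corresponding multiples of the mass equations from the energy inequality gives
$\dt(E-V)+\diverge((E+q)u)\le0$, with initial value $\rho_0\abs{u_0}^2/2$. We test with $\phi$ and absorb the flux using the choice of $\kappa$.
\end{proof}

All further use of the equations in Sections 4 and 5 goes through the next identity.

\begin{lem}\label{duality}
Let $\Theta_\pm$ be scalar test functions, let $X$ be a vector test function, and put $G_\pm=\dt\Theta_\pm-gX_3$. Then
\begin{multline}\label{dual}
\iint L(\bar\rho_+G_+-\bar\rho_-G_-)=\int\rho_0u_0\cdot X(0)
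+\sum_\pm\iint\chi_\pm\bigl(\sigma G_\pm+\rho u\cdot(\nabla\Theta_\pm+\dt X)\bigr)\\
+\iint\bigl((q+V)\diverge X+\rho u\otimes u:\nabla X\bigr).
\end{multline}
\end{lem}
\begin{proof}
Let $\varrho_\pm=\chi_\pm\rho-\one_{\{\pm z>0\}}\bar\rho_\pm=\chi_\pm\sigma\mp\bar\rho_\pm L$, and note that $p-p_0=q+V$. Subtracting the steady state from \eqref{weak} yields
\begin{gather*}
\iint\bigl(\varrho_\pm\dt\Theta_\pm+\chi_\pm\rho u\cdot\nabla\Theta_\pm\bigr)=0,\\
\iint\bigl(\rho u\cdot\dt X+\rho u\otimes u:\nabla X+(q+V)\diverge X-g(\varrho_++\varrho_-)X_3\bigr)=-\int\rho_0u_0\cdot X(0).
\end{gather*}
The sum of these three equations is \eqref{dual}.
\end{proof}

\subsection{The interface for small time}

A \emph{piecewise Lipschitz solution} is one for which $f$ is Lipschitz, $\rho_\pm$, $1/\rho_\pm$ and $u_\pm$ are Lipschitz in $(x,t)$ on their respective sides, and \eqref{euler}--\eqref{data} hold almost everywhere.

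\begin{lem}\label{lipschitz}
A piecewise Lipschitz solution in $Q_R(y_0)$ is subcritical in $Q_{R'}(y_0)$ for small $R'>0$.
\end{lem}
\begin{proof}
Integrating by parts on each side and using \eqref{jumps} gives \eqref{weak}, with equality in the last line. Condition (R2) holds with $\beta=1$.

Near $(y_0,0)$ the trace $(U',U_3)(y,t)=u_+(y,f(y,t),t)$ is Lipschitz, and $\dt f+U'\cdot\nabla f=U_3$. Let $Y_t$ be the flow of $U'$, which is bi-Lipschitz uniformly for small $t$. Then
$f(Y_t(y),t)=\int_0^tU_3(Y_\tau(y),\tau)\,d\tau$, and so $\abs{\nabla f(\cdot,t)}\le Ct$ near $y_0$.
\end{proof}

For weak solutions we need to know that the interface starts from rest.

\begin{lem}\label{rest}
If $(\rho,u,f)$ is an admissible weak solution in $Q_R(0)$ and $u_0$ vanishes at $x=0$, then $\sup_{\Sigma_r(0)}\abs f=o(r)$ as $r\to0$.
\end{lem}
\begin{proof}
Fix $M>0$ and use $\phi=(Mr-t-\kappa\abs x)_+$ in Lemma \ref{energy}. Since $V\lesssim\abs z$, we get $\iint_{\{\phi>0\}}E=o(r^4)$. Thus $(u,\sigma)(rx,rt)\to0$ in $L^2_{loc}(\R^3\times[0,\infty))$. The functions $r^{-1}f(ry,rt)$ are uniformly Lipschitz and vanish at $t=0$. If $f_\infty$ is a locally uniform limit of them along a sequence $r\to0$, then the mass equation for the lower fluid gives $\dt\one_{\{z<f_\infty\}}=0$. Hence $f_\infty=0$.
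\end{proof}

\section{Construction of normal modes and initial data}

\subsection{Decaying normal modes}

We will use local, time-reversed versions of the growing modes of \cite{GT}. Because we need pointwise bounds from above and below, we obtain them from a Riccati equation for the velocity potential rather than by minimization.

\begin{lem}\label{modes}
For all large $N$ there exist $\lambda>0$ with $g_*N/2\le\lambda^2\le2g_*N$ and smooth functions $\psi_\pm$ on $[-z_0,z_0]$ with
\begin{equation}\label{psi}
\psi_\pm'(0)=1,\qquad N/2\le\mp\psi_\pm'/\psi_\pm\le2N,
\end{equation}
such that $\Psi_\pm=e^{-\lambda t}\cos(Ny_1)\psi_\pm(z)$ satisfy
\begin{equation}\label{wave}
\dt^2\Psi_\pm+g\partial_z\Psi_\pm=c_\pm^2\Delta\Psi_\pm\quad\text{for }\abs z\le z_0
\end{equation}
and, on $\{z=0\}$,
\begin{equation}\label{mode_jump}
\partial_z\Psi_+=\partial_z\Psi_-,\qquad
\rho_0^+(\dt^2+g\partial_z)\Psi_+=\rho_0^-(\dt^2+g\partial_z)\Psi_-.
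\end{equation}
\end{lem}
\begin{proof}
For $\lambda^2\in[g_*N/2,2g_*N]$ solve
\[
k_\pm'=\frac g{c_\pm^2}k_\pm\pm\Bigl(k_\pm^2-N^2-\frac{\lambda^2}{c_\pm^2}\Bigr),\qquad k_\pm(\pm z_0)=N.
\]
When $N$ is large, $\pm k_\pm'$ is positive where $k_\pm=2N$ and negative where $k_\pm=N/2$. So $k_\pm$ exist on $[-z_0,z_0]$, take values in $[N/2,2N]$, and depend continuously on $\lambda$. Put
\[
\psi_\pm(z)=\mp\frac1{k_\pm(0)}\exp\Bigl(\mp\int_0^zk_\pm\Bigr).
\]
Then \eqref{psi}, \eqref{wave}, and the first equation in \eqref{mode_jump} hold. The second equation reads
\[
\lambda^2\Bigl(\frac{\rho_0^+}{k_+(0)}+\frac{\rho_0^-}{k_-(0)}\Bigr)=g\jump{\rho_0}.
\]
The left side is at most $g\jump{\rho_0}$ when $\lambda^2=g_*N/2$ and at least $g\jump{\rho_0}$ when $\lambda^2=2g_*N$. The intermediate value theorem provides $\lambda$.
\end{proof}

\subsection{Wave packets above the interface}

Fix $2<s<\infty$, and choose $\omega\in(0,1/6)$ so small that
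\begin{equation}\label{omega}
(1+6\omega)/s<1/2-2\omega.
\end{equation}
Since $s/2>1$, there is a non-zero function $\Pi\ge0$, supported in $\{\abs y<1,\ 1<z<2\}$, whose derivatives of order $j$ are bounded by $C^{j+1}(j!)^{s/2}$. Define
\begin{equation}\label{packet}
\begin{gathered}
r_N=N^{-\omega},\qquad d_N=N^{-1/2-3\omega},\qquad a_N=\exp(-N^{1/2-2\omega}),\\
U_N=a_N\nabla\bigl(\Pi(x/d_N)\cos(Ny_1)\bigr).
\end{gathered}
\end{equation}
These fields are small in $G^s$, yet they interact appreciably with the mode of frequency $N$.

\begin{lem}\label{packets}
As $N\to\infty$ we have $\norm{U_N}_{G^s}\to0$, $\norm{U_N}_{L^2}\lesssim Na_N$, and
\begin{equation}\label{lower}
\int\rho_0U_N\cdot\nabla\Psi_+(0)\gtrsim a_Nd_N^3\exp(-4N^{1/2-3\omega}).
\end{equation}
\end{lem}
\begin{proof}
The $L^2$ bound is clear. We use the Leibniz rule, together with $(i+j)!\ge i!\,j!$ and $b^j/(j!)^\mu\le\exp(\mu b^{1/\mu})$ for $b,\mu>0$, to find
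\[
\norm{U_N}_{G^s}\lesssim a_N\sup_j\frac{(C/d_N)^j}{(j!)^{s/2}}\,\sup_i\frac{(CN)^i}{(i!)^s}
\le a_N\exp\bigl(C'N^{(1+6\omega)/s}\bigr).
\]
This tends to zero by \eqref{omega}.

Equation \eqref{wave} says that $\diverge(\bar\rho_+\nabla\Psi_+)=\lambda^2\bar\rho_+c_+^{-2}\Psi_+$. The integral in \eqref{lower} therefore equals
\[
a_N\lambda^2\int\bar\rho_+c_+^{-2}\,\Pi(x/d_N)\cos^2(Ny_1)\,(-\psi_+(z))\,dx.
\]
By \eqref{psi}, $-\psi_+\ge(2N)^{-1}e^{-4Nd_N}$ on $[0,2d_N]$. Since $Nd_N=N^{1/2-3\omega}\to\infty$, we also have
$d_N^{-3}\int\Pi(x/d_N)\cos^2(Ny_1)\,dx\to\frac12\int\Pi$. This proves \eqref{lower}.
\end{proof}

\section{A weighted estimate for the non-linear problem}

\subsection{Weights and reduction to the interface}

Throughout this section $(\rho,u,f)$ is a subcritical solution in $Q_R(0)$. We fix one of (R1), (R2) that it satisfies, and we put $\alpha=0$ if this is (R2). Let $Q_r(y_0)\subset Q_R(0)$ and $A\ge8$. Implied constants will not depend on $y_0$, $r$, or $A$. Set
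\[
T=\frac{\kappa r}2,\qquad \gamma=\frac AT,\qquad
\varphi=t+\kappa\bigl(\abs{y-y_0}^2+z^2+\gamma^{-2}\bigr)^{1/2},\qquad W=e^{-\gamma\varphi},
\]
and note that $1/\gamma\le r/16$. Define
\begin{gather*}
\cN^2=\cN(y_0,r)^2=\iint_{Q_r(y_0)}(E+V),\qquad
\cZ^2=\iint_{Q_r(y_0)}W^2(E+V),\\
\cD=\norm{u_0}_{L^2(B_r(y_0))}+Ae^{-A}\cN,\qquad
\varepsilon=\bigl\Vert\,\abs{\nabla f}+\gamma\abs f\,\bigr\Vert_{L^\infty(\Sigma_r(y_0))}.
\end{gather*}
We assume that $\varepsilon\le1$. Our goal is the bound $\cZ\lesssim\cD$.

Fix a smooth non-increasing function $\theta$ with $\theta=1$ on $(-\infty,-1]$ and $\theta=0$ on $[0,\infty)$. Let
\[
w=\theta(\gamma\varphi-A)W,\qquad w_j=(\dt+\gamma)^jw,\qquad \partial_\gamma=\dt-\gamma.
\]
Then $w$ is supported in $\{\abs{x-(y_0,0)}\le r/2,\ t<T\}$, its derivatives of order $j$ are $O(\gamma^jW)$, and
\begin{equation}\label{wj}
\abs{w_j}\lesssim\gamma^j\min\{W,e^{-A}\}\quad(j=1,2),\qquad \dt(wG)=w_1G+w\partial_\gamma G
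\end{equation}
for any function $G$. Write $W_0=W|_{z=0}$, so that $W\le W_0\le e^{\gamma\abs z}W$. Since $\abs f\le1/\gamma$, \eqref{equiv} gives
\begin{equation}\label{fV}
\norm{W_0f}_{L^2(\Sigma_r(y_0))}^2\approx\iint_{Q_r(y_0)}W^2V\le\cZ^2,\qquad \norm f_{L^2(\Sigma_r(y_0))}\lesssim\cN.
\end{equation}
The main unknown is
\[
F(y,t)=w(y,0,t)f(y,t),
\]
extended by zero to $\R^2\times[0,T]$. We write $\norm\cdot$ for the norm of $L^2(\R^2\times(0,T))$. By \eqref{fV}, $\norm F\lesssim\cZ$. The energy inequality gives a converse.

\begin{lem}\label{reduce}
There is a constant $C_0$ such that $\cZ\le C_0(\norm F+\cD)$.
\end{lem}
\begin{proof}
Lemma \ref{energy} applies to $\phi=w^2$, which is a non-increasing function of $\varphi$. We have $\abs{\dt\phi}\lesssim\gamma W^2$ everywhere and $\abs{\dt\phi}=2\gamma W^2$ on $\{\gamma\varphi\le A-1\}$. Off this set $W\le e^{1-A}$. Hence $\cZ^2\lesssim\iint_{Q_r(y_0)}W^2V+\cD^2$. We conclude using \eqref{fV} and $W_0\abs f\le\abs F+e^{1-A}\abs f$.
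\end{proof}

Identity \eqref{dual} involves the layer $L$ rather than $f$, so we must compare the two. Let $D=-i\nabla_y$, let $\cP G=e^{-\abs z\abs D}G$ be the Poisson extension of $G(y,t)$ to both sides of $\{z=0\}$, and let $\cM$ be the Hardy-Littlewood maximal operator in $y$. Recall that $\abs{\cP G}\lesssim\cM G$ and $\norm{\cM G}\lesssim\norm G$. Define a bounded linear functional on $L^2(\R^2\times(0,T))$ by
\[
\cB(G)=\iint wL\,\cP G\,dx\,dt.
\]

\begin{lem}\label{coercive}
It holds that $\bigl|\cB(F)-\norm F^2\bigr|\lesssim\sqrt\varepsilon\,\cZ^2$.
\end{lem}
\begin{proof}
Fix $(y,t)$ with $f(y,t)\ne0$, and let $l=\abs{f(y,t)}/\sqrt\varepsilon\le1/\gamma$. On the disc of radius $l$ about $y$ we have $\abs{\nabla F}\lesssim\varepsilon W_0(y,t)$. The Poisson kernel has mass one and is bounded by $C\abs z\abs{y}^{-3}$. Splitting the convolution at distance $l$, we find for $\abs z\le\abs{f(y,t)}$ that
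\[
\abs{\cP F-F}\lesssim\varepsilon lW_0+\frac{\abs z}l\cM F\lesssim\sqrt\varepsilon\,(W_0\abs f+\cM F).
\]
For such $z$ we also have $\abs{w-w|_{z=0}}\lesssim\varepsilon W_0$. Since $\int L\,dz=f$, it follows that
\[
\Bigl|\int wL\,\cP F\,dz-F^2\Bigr|\lesssim\sqrt\varepsilon\,W_0\abs f\,(W_0\abs f+\cM F).
\]
We integrate in $(y,t)$ and use \eqref{fV}.
\end{proof}

We will estimate $\cB(F)$ one frequency band at a time. Take a radial $\eta\in C_c^\infty(\{\abs\xi<2\})$ with $0\le\eta\le1$ and $\eta=1$ on $\{\abs\xi\le1\}$. Let $K_0=c_0\gamma^2$, where $c_0\in(0,1)$ is chosen below, and write
\[
F=F_{\rm low}+\sum_{K}F_K,\qquad F_{\rm low}=\eta(D/K_0)F,\qquad F_K=\bigl(\eta(D/K)-\eta(2D/K)\bigr)F.
\]
Here $K$ runs over the numbers $2^jK_0$ with $j\ge1$.

\subsection{Low frequencies}

At low frequencies, conservation of mass is enough.

\begin{lem}\label{low}
There is a constant $C_1$, independent of $c_0$, such that
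\[
\abs{\cB(F_{\rm low})}\le C_1\bigl((\sqrt{c_0}+\sqrt r)\cZ^2+\cD\cZ\bigr).
\]
\end{lem}
\begin{proof}
Let $b(t)=-\int_t^Te^{\gamma(t-\tau)}F_{\rm low}(\tau)\,d\tau$. Then $\partial_\gamma b=F_{\rm low}$ and $\gamma\norm b\le\norm F$. Taking $X=0$, $\Theta_+=0$, and $\Theta_-=w\cP b$ in \eqref{dual} gives
\[
-\iint L\bar\rho_-\dt\Theta_-=\iint\chi_-(\sigma\dt\Theta_-+\rho u\cdot\nabla\Theta_-),\qquad
\dt\Theta_-=w\cP F_{\rm low}+w_1\cP b.
\]
By Plancherel's theorem, the $L^2$ norms of $\cP F_{\rm low}$ and $\gamma\cP b$ over $\{\abs z<r,\ 0<t<T\}$ are $O(\sqrt r\norm F)$, and that of $\nabla\cP b$ is $O(K_0^{1/2}\norm b)=O(\sqrt{c_0}\norm F)$. So the right side is $O((\sqrt{c_0}+\sqrt r)\cZ^2)$. The left side differs from $-\rho_0^-\cB(F_{\rm low})$ by at most a constant times
\[
\iint_{\Sigma_r(y_0)\cap\{t<T\}}\bigl(rW_0\abs f\,\cM F_{\rm low}+\gamma e^{-A}\abs f\,\cM b\bigr)\lesssim r\cZ^2+e^{-A}\cN\cZ.\qedhere
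\]
\end{proof}

We now fix $c_0$ so that
\begin{equation}\label{c0}
8C_0^2C_1\sqrt{c_0}\le1.
\end{equation}
From here on constants may depend on $c_0$, so that $\gamma\lesssim K^{1/2}$. Since $\gamma\ge16/r$, we may also assume that $r$ is small enough to give $K_0\ge8\gamma$.

\subsection{High frequencies}

Fix $K$, and let $\Lambda=(g_*\abs D)^{1/2}$. We use the same letter for the symbol of this operator, which is the incompressible Rayleigh-Taylor growth rate. For $\abs t\le T$ define
\[
\mathsf k_1(t,\xi)=\one_{\{t<0\}}e^{(\Lambda+\gamma)t},\qquad
\mathsf k_2(t,\xi)=\bigl(\one_{\{t>0\}}-\theta(T(\Lambda-\gamma))\bigr)e^{-(\Lambda-\gamma)t}.
\]
Both are bounded in absolute value by $e$. For $0\le t\le T$ let
\[
b_j(t)=\int_0^T\mathsf k_j(t-\tau,D)F_K(\tau)\,d\tau,\qquad b=\tfrac12\Lambda(b_1+b_2).
\]
Then $(\Lambda-\partial_\gamma)b_1=(\Lambda+\partial_\gamma)b_2=F_K$, and therefore
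\begin{equation}\label{adjoint}
\partial_\gamma b=\tfrac12\Lambda^2(b_1-b_2),\qquad \partial_\gamma^2b=\Lambda^2(b-F_K).
\end{equation}
We introduce the majorant
\[
S=K^{1/2}\,m_K*(\abs{b_1}+\abs{b_2}),\qquad m_K(y)=K^2(1+K\abs y)^{-8},
\]
where the convolution is in $y$. Suppose that $n(\xi)$ is smooth for $\xi\neq0$ and homogeneous of degree $j$. After a smooth cutoff to $K/3\le\abs\xi\le3K$, the multiplier $n(\xi)e^{-\abs z\abs\xi}$ has a kernel bounded by $CK^je^{-K\abs z/4}m_K$. Consequently,
\begin{equation}\label{pointwise}
\abs{n(D)\cP\dt^ib}\lesssim K^{j+i/2}e^{-K\abs z/4}S\quad(i=0,1),\qquad
\abs{\cP F_K}\lesssim e^{-K\abs z/4}\,m_K*\abs{F_K}.
\end{equation}

We call $K$ \emph{elliptic} if $K\ge32\gamma^2/g_*$, and \emph{resonant} otherwise. The number of resonant $K$ is bounded independently of $\gamma$. We put $A_K=1$ in the elliptic case and $A_K=A$ in the resonant case. The symbol $C_*$ will denote a constant that may depend on $A$ when $K$ is resonant, but not when $K$ is elliptic. It is otherwise independent of $y_0$, $r$, and $K$.

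\begin{lem}\label{majorant}
We have $\norm S\lesssim A_K\norm F$ and $\norm{S(0)}_{L^2(\R^2)}\lesssim K^{1/4}\gamma^{1/2}\norm F$. For resonant $K$ we also have $\norm S_{L^\infty}\lesssim K^{3/2}\norm F$. For every $K$ we may write $S=S'+S''$ with $S',S''\ge0$ and
\begin{equation}\label{split}
S'\le C_*K^{-1-\alpha/2}W_0,\qquad \norm{S''}\le C_*K^{-3}\norm F.
\end{equation}
\end{lem}
\begin{proof}
If $K$ is elliptic, then $\Lambda\ge4\gamma$ on the spectrum of $F_K$, and there $\abs{\mathsf k_j}\le e^{-(\gamma+\Lambda/2)\abs t}$. Hence $\norm{b_j}\lesssim K^{-1/2}\norm F$ and $\norm{b_j(t)}_{L^2}\lesssim K^{-1/4}\norm F$. If $K$ is resonant, then $K\approx\gamma^2$, $\norm{b_j}\lesssim T\norm F$, and $\norm{b_j(t)}_{L^2}\lesssim\norm F$. Since $\norm{m_K}_{L^1}\lesssim1$ and $\norm{m_K}_{L^2}\lesssim K$, the first three bounds follow.

To prove \eqref{split}, write
\[
K^{1/2}b_j(y,t)=\int_0^T\!\!\int\mathcal K(y-y',t-\tau)F(y',\tau)\,dy'\,d\tau.
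\]
The spectrum of $\mathcal K(\cdot,t)$ lies in $K/2\le\abs\xi\le2K$, so all its moments vanish. On this annulus the $\xi$-derivatives of $\mathsf k_j$ of order $i$ are bounded by $C_*K^{-i}e^{-(\gamma+cK^{1/2})\abs t}$, for a fixed $c>0$. In the elliptic case this follows from $\Lambda\ge4\gamma$, and in the resonant case from $T(\Lambda+\gamma)\lesssim A$. Thus
\[
\abs{\mathcal K(y,t)}\le C_*K^{1/2}e^{-(\gamma+cK^{1/2})\abs t}m_K(y)\quad\text{for }\abs t\le T.
\]

Since $\varepsilon\le1$, we have $\abs F+\abs{\nabla F}\lesssim W_0$. For a.e.\ $y$ and all $\abs{y'-y}\le1/\gamma$ we also have
\[
\abs{F(y',\tau)-F(y,\tau)-\nabla F(y,\tau)\cdot(y'-y)}\lesssim\gamma^\alpha W_0(y,\tau)\abs{y'-y}^{1+\alpha}.
\]
This uses (R1) if $\alpha>0$, and only the Lipschitz bound if $\alpha=0$. Moreover,
\begin{equation}\label{tail}
W_0(y,\tau)\le e^{\gamma\abs{t-\tau}}W_0(y,t),\qquad \int_{\abs y>1/\gamma}(1+\abs y)\,m_K\,dy\lesssim(\gamma/K)^6\lesssim K^{-3}.
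\end{equation}
Subtract the Taylor polynomial from $F(y',\tau)$ and split the integral at $\abs{y'-y}=1/\gamma$. The inner part and the tail of the polynomial are bounded by $C_*\gamma^\alpha K^{-1-\alpha}W_0(y,t)$, and hence by $C_*K^{-1-\alpha/2}W_0(y,t)$. By Young's inequality, the tail involving $F(y',\tau)$ has norm at most $C_*K^{-3}\norm F$.

So $K^{1/2}\abs{b_j}$ has a decomposition as in \eqref{split}. Convolution with $m_K\one_{\{\abs y\le1/\gamma\}}$ preserves such a decomposition. The convolution of $K^{1/2}\abs{b_j}$ with the rest of $m_K$ has norm at most $C_*K^{-3}\norm F$, by \eqref{tail}.
\end{proof}

We now build test functions from $b$. The incompressible mode with normal velocity $b$ has a tangential jump on $\{z=0\}$, which we smooth out over a distance $d$. Let
\[
\Gamma=\one_{\supp w}\,We^{-K\abs z/4}S,\qquad
J=\iint\abs u^2\bigl(K+d^{-1}\one_{\{\abs z<d\}}\bigr)\Gamma.
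\]

\begin{lem}\label{high}
If $K^{-2}\le d\le K^{-1}$, then
\[
\abs{\cB(F_K)}\lesssim A_K(Kd)^{1/2}\cZ^2+J+(A_KJ)^{1/2}\cZ+(\gamma^2/K)^{1/4}\,\cD\cZ.
\]
\end{lem}
\begin{proof}
With $\nabla_y^\perp=(-\partial_2,\partial_1)$, define
\[
\Phi_\pm=\mp\abs D^{-1}\cP b,\qquad \Xi=(\nabla_y^\perp\Delta_y^{-1}\cP b,\,0),\qquad Y=\curl\Xi.
\]
The functions $\Phi_\pm$ and $\Xi$ are Lipschitz across $z=0$. A direct computation shows that $Y_3=\cP b$ and that $Y=\nabla\Phi_\pm$ in $\{\pm z>0\}$. Let a superscript $d$ denote the average over $(z-d,z+d)$. We apply Lemma \ref{duality} with
\[
X=\curl(w\,\Xi^d)=wY^d+\nabla w\times\Xi^d,\qquad \Theta_\pm=-\dt(w\Phi_\pm).
\]
Since $\diverge X=0$, the pressure term drops out.

We begin with pointwise bounds. By \eqref{pointwise}, for $i=0,1$,
\[
\abs{\dt^i(Y^d-Y)}\lesssim K^{i/2}\bigl(Kd+\one_{\{\abs z<d\}}\bigr)e^{-K\abs z/4}S.
\]
The indicator may be omitted for the continuous component $Y_3$. Likewise,
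\begin{equation}\label{Xbound}
\abs X\lesssim\Gamma,\qquad \abs{\nabla X}\lesssim\bigl(K+d^{-1}\one_{\{\abs z<d\}}\bigr)\Gamma.
\end{equation}
Next we have
\[
\nabla\Theta_\pm+\dt X=\dt\bigl(w(Y^d-Y)+w(Y-\nabla\Phi_\pm)+\nabla w\times\Xi^d-\Phi_\pm\nabla w\bigr).
\]
The second term vanishes identically in $\{\pm z>0\}$, and $\chi_\pm\one_{\{\pm z<0\}}\le\abs L$. Using $\gamma/K\lesssim K^{-1/2}$ for the last two terms, we get
\begin{equation}\label{ubound}
\chi_\pm\abs{\nabla\Theta_\pm+\dt X}\lesssim\Bigl(1+K^{1/2}\bigl(Kd+\one_{\{\abs z<d\}}+\abs L\bigr)\Bigr)\Gamma.
\end{equation}
Finally, $\dt^2(w\Phi_\pm)=w\partial_\gamma^2\Phi_\pm+2w_1\partial_\gamma\Phi_\pm+w_2\Phi_\pm$. So \eqref{adjoint} and \eqref{wj} give
\begin{equation}\label{G}
\begin{gathered}
G_\pm=\pm g_*w\,\cP(b-F_K)-gw\,\cP b+R_\pm,\\
\abs{R_\pm}\lesssim(Kd+K^{-1/2})\Gamma+\gamma K^{-1/2}\min\{\Gamma,\ e^{-A}S\}.
\end{gathered}
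\end{equation}
In particular $\abs{G_\pm}\lesssim We^{-K\abs z/4}\tilde S$, where $\tilde S=S+m_K*\abs{F_K}$ satisfies $\Vert\tilde S\Vert\lesssim A_K\cZ$. By the definition of $g_*$, the terms with $\cP b$ cancel in the combination
\[
\rho_0^+G_+-\rho_0^-G_-=-g\jump{\rho_0}\,w\,\cP F_K+\rho_0^+R_+-\rho_0^-R_-.
\]

We turn to the integrals in \eqref{dual}. By \eqref{fV},
\begin{equation}\label{layer}
\iint_{\supp w}\abs LW\tilde S\lesssim A_K\cZ^2,\qquad \iint_{\supp w}\abs L\,e^{-A}S\lesssim\cD\cZ.
\end{equation}
Also $\abs{\bar\rho_\pm-\rho_0^\pm}e^{-K\abs z/4}\lesssim K^{-1}$. Hence the left side of \eqref{dual} equals
\[
-g\jump{\rho_0}\cB(F_K)+O\bigl(A_K(Kd+K^{-1/2})\cZ^2+\gamma K^{-1/2}\cD\cZ\bigr).
\]
On the right side, the initial term is bounded by a constant times
\[
K^{-1/2}\norm{S(0)}_{L^2}\norm{u_0}_{L^2(B_r(y_0))}\lesssim(\gamma^2/K)^{1/4}\cD\cZ.
\]
By the Cauchy-Schwarz inequality, the terms $\sigma G_\pm$ and the terms of \eqref{ubound} that do not contain $L$ contribute
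$O\bigl(A_K(K^{-1/2}+Kd+(Kd)^{1/2})\cZ^2\bigr)$. The term that contains $L$ contributes at most a constant times
\[
K^{1/2}\iint\abs u\abs L\Gamma\le J^{1/2}\Bigl(\iint\abs L\Gamma\Bigr)^{1/2}\lesssim(A_KJ)^{1/2}\cZ,
\]
by \eqref{layer}. The convective term is $O(J)$ by \eqref{Xbound}. The lemma follows, since $K^{-1/2}+Kd\le2(Kd)^{1/2}$ and $\gamma K^{-1/2}\lesssim(\gamma^2/K)^{1/4}$.
\end{proof}

Subcriticality makes $J$ smaller than $\cZ^2$ by a power of $K$.

\begin{lem}\label{Jbound}
Let $\nu=\alpha/4$ in case (R1) and $\nu=(2\beta-1)/(2\beta+1)$ in case (R2). If $d=K^{-1-\nu}$, then $J\le C_*K^{-\nu}\cZ^2$.
\end{lem}
\begin{proof}
Write $J=J'+J''$ according to \eqref{split}. Since $u$ is bounded and $d^{-1}\le K^2$, we have $J''\lesssim K^2\cZ\norm{S''}\le C_*K^{-1}\cZ^2$. Since $K\ge8\gamma$, we also have
\begin{equation}\label{WW}
e^{-K\abs z/4}W_0\le e^{-K\abs z/8}W.
\end{equation}
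In case (R1) this gives $J'\le C_*d^{-1}K^{-1-\alpha/2}\cZ^2=C_*K^{-\nu}\cZ^2$.

Consider case (R2). By \eqref{WW}, the region $\abs z>1/\gamma$ contributes at most $C_*e^{-K/(8\gamma)}\cZ^2\le C_*K^{-1}\cZ^2$ to $J'$. For fixed $(y,t)$ let
\[
U=\sup_{\abs z\le1/\gamma}\abs u,\qquad I=\int_{\abs z\le2/\gamma}\abs u^2\,dz.
\]
Each $z\ne f$ with $\abs z\le1/\gamma$ is an endpoint of a vertical segment of any length $l\le1/\gamma$ that lies in a single fluid. Hence $U^2\lesssim I/l+l^{2\beta}$. Choosing $l=\min\{1/\gamma,I^{1/(2\beta+1)}\}$ (or letting $l\to0$ if $I=0$) gives
\[
U^2\lesssim\gamma I+I^{(1+\nu)/2}.
\]
Put $\bar S=S'/W_0\le C_*K^{-1}$. By Young's inequality and $\nu\le1/3$,
\[
U^2\bar S\lesssim\gamma I\bar S+\bar S^{\nu}I^{(1+\nu)/2}\bar S^{1-\nu}\le C_*K^{-\nu}(I+\bar S^2).
\]
The $z$-integral of $(K+d^{-1}\one_{\{\abs z<d\}})e^{-K\abs z/4}$ is bounded. So the region $\abs z\le1/\gamma$ contributes at most
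\[
C\iint W_0^2U^2\bar S\,dy\,dt\le C_*K^{-\nu}\bigl(\cZ^2+\norm S^2\bigr)\le C_*K^{-\nu}\cZ^2,
\]
where the integral is over $\Sigma_r(y_0)\cap\{t<T\}$.
\end{proof}

\subsection{The weighted estimate}

We can now sum over the frequencies. The first alternative below allows a fixed $A$ without any smallness of the solution. The second allows $A$ to be very large once the solution is known to be small.

\begin{thm}\label{carleman}
Given a subcritical solution in $Q_R(0)$, there exist $\varepsilon_0,C>0$ and numbers $r(A)>0$, $A\ge8$, with the following property. Suppose that $Q_r(y_0)\subset Q_R(0)$, $A\ge8$, $r\le\varepsilon_0$, and $\gamma\sup_{\Sigma_r(y_0)}\abs f\le\varepsilon_0$. Suppose also that either
\[
\text{\rm(i)}\quad r\le r(A)\qquad\text{or}\qquad\text{\rm(ii)}\quad\gamma^{10}\cN(y_0,r)\le1.
\]
Then
\begin{equation}\label{carl}
\cZ\le C\bigl(\norm{u_0}_{L^2(B_r(y_0))}+Ae^{-A}\cN(y_0,r)\bigr).
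\end{equation}
\end{thm}
\begin{proof}
Since $\norm{\nabla f(t)}_{L^\infty}\to0$, we can make $\varepsilon$ as small as we like by decreasing $\varepsilon_0$. Lemmas \ref{high} and \ref{Jbound} give, for every $K$,
\begin{equation}\label{dyadic}
\abs{\cB(F_K)}\le C_*K^{-\nu/2}\cZ^2+C(\gamma^2/K)^{1/4}\cD\cZ.
\end{equation}
We use this bound for all elliptic $K$, and for resonant $K$ in case (i). Note that $\sum_KK^{-\nu/2}\lesssim\gamma^{-\nu}\le r^\nu$ and $\sum_K(\gamma^2/K)^{1/4}\lesssim1$.

For resonant $K$ in case (ii) we instead take $d=K^{-2}$. Then $A(Kd)^{1/2}\lesssim A/\gamma\le r$, and Lemma \ref{majorant} gives
\[
J\lesssim K^2\norm S_{L^\infty}\iint_{Q_r(y_0)}W\abs u^2\lesssim\gamma^7\cN\cZ^2\le\gamma^{-3}\cZ^2.
\]
Since $A\le\gamma$ and $1/\gamma\le r$, Lemma \ref{high} yields $\abs{\cB(F_K)}\lesssim r\cZ^2+\cD\cZ$.

Adding these bounds and using Lemmas \ref{coercive} and \ref{low}, we obtain
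\[
\norm F^2\le\bigl(C_1\sqrt{c_0}+C(\sqrt\varepsilon+r^\nu)+C(A)r^\nu\bigr)\cZ^2+C\cD\cZ.
\]
Here $C$ is independent of $A$, and the term $C(A)r^\nu$ is present only in case (i). By \eqref{c0}, we may choose $\varepsilon_0$ and $r(A)$ so that the coefficient of $\cZ^2$ is at most $1/(4C_0^2)$. Lemma \ref{reduce} then gives $\cZ^2\le\frac12\cZ^2+C\cD\cZ+C\cD^2$, which implies \eqref{carl}.
\end{proof}

\section{Non-existence for the non-linear problem}

We first use alternative (i) to show that vanishing to infinite order passes from the data to the solution.

\begin{prop}\label{flat}
Let $(\rho,u,f)$ be a subcritical solution in $Q_R(0)$, and suppose that $u_0$ vanishes to infinite order at $x=0$. Then for every $n$,
\[
\cN(0,r)+\sup_{\Sigma_r(0)}\abs f=O(r^n)\quad\text{as }r\to0.
\]
\end{prop}
\begin{proof}
Fix $A\ge8$. By Lemma \ref{rest}, $\gamma\sup_{\Sigma_r(0)}\abs f\to0$ as $r\to0$. So case (i) of Theorem \ref{carleman} applies with $y_0=0$ for all small $r$. Let $\vartheta=\kappa/16$. On $Q_{\vartheta r}(0)$ we have $\gamma\varphi\le A/2+1$, and hence
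\[
\cN(0,\vartheta r)\le Ce^{A/2}\norm{u_0}_{L^2(B_r(0))}+CAe^{-A/2}\cN(0,r),
\]
with $C$ independent of $A$. Given $n$, choose $A$ so that $CAe^{-A/2}\le\vartheta^n/2$. Then $M(r)=r^{-n}\cN(0,r)$ satisfies $M(\vartheta r)\le\frac12M(r)+C_n$ for all small $r$. It follows that $M$ is bounded near $0$.

Let $\mu=\sup_{\Sigma_r(0)}\abs f=o(r)$. Since $f$ is Lipschitz, $\abs f\ge\mu/2$ on a subset of $\Sigma_{2r}(0)$ of measure at least $c\mu^3$. Thus $\mu^5\lesssim\iint_{\Sigma_{2r}(0)}f^2\lesssim\cN(0,2r)^2$ for small $r$. As $n$ was arbitrary, the bound for $f$ follows.
\end{proof}

Alternative (ii) is now available with $\gamma$ equal to any negative power of $r$. This leads to a criterion for non-existence in terms of the wave packets \eqref{packet}.

\begin{prop}\label{criterion}
Suppose that $u_0$ vanishes to infinite order at $x=0$ and that
\begin{equation}\label{close}
\norm{u_0-U_N}_{L^2(B_{5r_N}(0))}<a_N^2
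\end{equation}
for infinitely many $N\in\mathbb N$. Then there is no subcritical solution in $Q_R(0)$ for any $R>0$.
\end{prop}
\begin{proof}
Assume that there is one. Let $N$ be large and satisfy \eqref{close}, and write $a=a_N$, $r=r_N$. In this proof $B\lessapprox B'$ means $B\le CN^CB'$ with $C$ independent of $N$.

We begin with an upper bound for the solution. Take
\[
A=2N^{1/2-2\omega},\qquad\text{so that}\qquad e^{-A}=a^2,\quad\gamma=(4/\kappa)N^{1/2-\omega}.
\]
By Proposition \ref{flat}, both $\cN(0,5r)$ and $\sup_{\Sigma_{5r}(0)}\abs f$ decay faster than any power of $N$. In particular $\abs f\le1/N$ on $\Sigma_{5r}(0)$, and case (ii) of Theorem \ref{carleman} applies for every $\abs{y_0}\le4r$. By \eqref{close} and Lemma \ref{packets} it gives $\cZ\lessapprox a$. When $3r\le\abs{y_0}\le4r$ it gives $\cZ\lessapprox a^2$, because $B_r(y_0)$ then misses $\supp U_N$. Define
\begin{gather*}
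\Upsilon=e^{-\gamma(t+\abs z)},\qquad \cR=\{\abs y<4r,\ \abs z<r,\ 0\le t<r\},\\
\cR'=\cR\setminus\{\abs y<3r,\ \abs z<r/2,\ t<r/2\}.
\end{gather*}
Where $\abs{y-y_0}\le1/\gamma$, the weight $W$ centered at $y_0$ satisfies $\Upsilon\lesssim W$. We cover each of the sets $\{\abs y\le4r\}$ and $\{3r\le\abs y\le4r\}$ by $O(\gamma^2)$ discs of radius $1/\gamma$ centered in that set. Since $\Upsilon\le e^{-\gamma r/2}\le a^2$ when $t\ge r/2$ or $\abs z\ge r/2$, we conclude that
\begin{equation}\label{upper}
\iint_{\cR}\Upsilon^2(E+V)\lessapprox a^2,\qquad\iint_{\cR'}\Upsilon^2(E+V)\lessapprox a^4.
\end{equation}

Next we choose test functions. Let $\lambda,\Psi_\pm$ be given by Lemma \ref{modes}. For large $N$ we have $\lambda\ge2\gamma$ and $N\ge4\gamma$. So, by \eqref{psi} and \eqref{wave}, the derivatives of $\Psi_\pm$ of order at most two are $\lessapprox\Upsilon^2$ on $\{\pm z\ge-1/N\}$. Within $\cR$ this set contains the support of $\chi_\pm$. Let $\delta=a^{2/3}$, which is less than $1/N$, and set
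\[
Y=\theta(z/\delta)\nabla\Psi_-+\bigl(1-\theta(z/\delta)\bigr)\nabla\Psi_+.
\]
Because $\partial_z\Psi_+=\partial_z\Psi_-$ on $\{z=0\}$, we have
\begin{equation}\label{Ybound}
\abs Y+\abs{\dt Y}+\abs{\nabla_yY}+\abs{\partial_zY_3}\lessapprox\Upsilon^2,\qquad\abs{\nabla Y}\lessapprox\delta^{-1}\Upsilon^2.
\end{equation}
Let $\zeta=\zeta_1(x)\zeta_2(t)$ be a smooth cutoff, compactly supported in $\cR$, equal to $1$ on $\cR\setminus\cR'$, and with first derivatives $O(1/r)$. We apply Lemma \ref{duality} with
\[
X=\zeta Y,\qquad\Theta_\pm=-\zeta\dt\Psi_\pm,\qquad\text{so that}\quad
G_\pm=-\zeta(\lambda^2\Psi_\pm+gY_3)-\dt\zeta\,\dt\Psi_\pm.
\]

Consider the left side of \eqref{dual}. The function
$\bar\rho_+(\lambda^2\Psi_++gY_3)-\bar\rho_-(\lambda^2\Psi_-+gY_3)$ vanishes on $\{z=0\}$ by \eqref{mode_jump}. By \eqref{Ybound} it is therefore $\lessapprox\abs z\Upsilon^2$ in absolute value for $\abs z\le1/N$. Also $\Upsilon^2\le a^4$ on the support of $\dt\zeta$. Hence
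\[
\Bigl|\iint L(\bar\rho_+G_+-\bar\rho_-G_-)\Bigr|\lessapprox\iint_\cR\Upsilon^2V+a^4\lessapprox a^2.
\]

On the right side of \eqref{dual}, the terms $(q-\sum\chi_\pm c_\pm^2\sigma+V)\diverge X$ and $\rho u\otimes u:\nabla X$ contribute $\lessapprox\delta^{-1}a^2=a^{4/3}$, by \eqref{equiv}, \eqref{upper}, and \eqref{Ybound}. Apart from the initial term, what remains is
\[
\mathcal L=\sum_\pm\iint\chi_\pm\bigl(\sigma(G_\pm+c_\pm^2\diverge X)+\rho u\cdot(\nabla\Theta_\pm+\dt X)\bigr).
\]
The integrand is $\lessapprox\Upsilon^2E^{1/2}$ in absolute value. Let $\mathcal S=\cR\cap(\{\abs z\le\delta\}\cup\{L\neq0\})$. At points of $\cR\setminus(\cR'\cup\mathcal S)$ where $\chi_\pm=1$ we have $\zeta=1$ and $X=\nabla\Psi_\pm$, so the integrand vanishes there by \eqref{wave}. Since $V\gtrsim\delta$ on $\mathcal S\cap\{\abs z>\delta\}$,
\[
\iint_{\mathcal S}\Upsilon^2\lesssim\delta+\delta^{-1}\iint_\cR\Upsilon^2V\lessapprox\delta.
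\]
The Cauchy-Schwarz inequality and \eqref{upper} now give $\abs{\mathcal L}\lessapprox a^2+a\delta^{1/2}\lessapprox a^{4/3}$.

We have shown that $\abs{\int\rho_0u_0\cdot X(0)}\lessapprox a^{4/3}$. By \eqref{close}, replacing $u_0$ by $U_N$ changes this integral by $\lessapprox a^2$. On $\supp U_N$ we have $X(0)=\nabla\Psi_+(0)$. So \eqref{lower} yields $a\exp(-4N^{1/2-3\omega})\lessapprox a^{4/3}$, that is,
\[
\exp\Bigl(\tfrac13N^{1/2-2\omega}-4N^{1/2-3\omega}\Bigr)\le CN^C.
\]
This is false for large $N$.
\end{proof}

Our main result follows from the Baire category theorem.

\begin{thm}\label{main}
Let $2<s\le\infty$, let $\cO\subset\R^2$ be open and non-empty, and let $\cX$ be either $\cX^s(\cO)$ or $\cX^s_\nabla(\cO)$. There is a dense $G_\delta$ set $\mathcal G\subset\cX$ with the following property. For every $u_0\in\mathcal G$, $y_0\in\bar\cO$, and $0<R\le z_0$, the problem \eqref{euler}--\eqref{data} has no subcritical solution in $Q_R(y_0)$. In particular, it has no piecewise Lipschitz solution there, and no admissible weak solution whose interface is bounded in $C^{1,\alpha}$ for some $\alpha>0$.
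\end{thm}
\begin{proof}
Let $U_N$ be given by \eqref{packet}. If $s=\infty$, we use the fields constructed for $s=3$. Let $\{y^j\}$ be a countable dense subset of $\cO$, put $U_N^j=U_N(\cdot-(y^j,0))$, and define
\[
\mathcal U_{j,n}=\bigcup_{N\ge n}\Bigl\{u_0\in\cX\ \Big|\ \Vert u_0-U_N^j\Vert_{L^2(B_{5r_N}(y^j))}<a_N^2\Bigr\}.
\]
These sets are open, since convergence in $\cX$ implies uniform convergence.

By definition, $\cX$ has a dense subset of fields $v$ that are compactly supported in $\cO\times(0,\ell/2)$. For such a $v$ and large $N$, we have $U_N^j\in\cX$ and $v=0$ on $B_{5r_N}(y^j)$. Hence $v+U_N^j\in\mathcal U_{j,n}$, and $v+U_N^j\to v$ by Lemma \ref{packets}. So each $\mathcal U_{j,n}$ is dense, and $\mathcal G=\bigcap_{j,n}\mathcal U_{j,n}$ is a dense $G_\delta$ set.

Let $u_0\in\mathcal G$. A subcritical solution in $Q_R(y_0)$ would restrict to one in some $Q_{R'}(y^j)$. After a horizontal translation, this contradicts Proposition \ref{criterion}. The last assertion follows from Lemma \ref{lipschitz} and the remarks after Definition \ref{sub_def}.
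\end{proof}

Finally, we return to the Lagrangian formulation of \cite[Section 5]{GT}, called the perturbed problem there. Its unknowns are $\tilde\eta=\eta-Id$, $v=u\circ\eta$, and $\tilde\sigma=\rho\circ\eta-\rho_0$, where $\eta=\eta_\pm$ now denotes the flow maps of the two fluids. They are measured in the spaces $H^k(\Omega)$ of functions that are $H^k$ on each side of $\{z=0\}$.

\begin{cor}\label{lagrangian}
Let $2<s<\infty$. There is a sequence of irrotational fields $u_0^n$, supported in a fixed compact subset of $\Omega$ and vanishing to infinite order on $\{z=0\}$, that tends to zero in $G^s$ and in every $H^k(\Omega)$ and has the following property. For no $n$ and no $t_0>0$ does the perturbed problem have a solution $(\tilde\eta,v,\tilde\sigma)\in L^\infty((0,t_0);H^3(\Omega))$ with initial data $(0,u_0^n,0)$.
\end{cor}
\begin{proof}
Let $\cO$ be the unit disc, and choose $u_0^n\in\mathcal G\subset\cX^s_\nabla(\cO)$ tending to zero. Suppose that a solution exists. By the Sobolev embedding, $\tilde\eta$, $v$, and $\tilde\sigma$ are bounded in $C^1$ on each side of $\{z=0\}$. The equation $\dt\eta=v$ gives $\norm{\tilde\eta(t)}_{C^1}\le Ct$. For small $t$, the mass and momentum equations then show that the density stays bounded away from zero and that $\dt\tilde\sigma$ and $\dt v$ are bounded.

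It follows that, for small $t$, the maps $(x,t)\mapsto(\eta_\pm(x,t),t)$ are bi-Lipschitz, and the common image of $\{z=0\}$ under them is the graph of a Lipschitz function $f$. The Eulerian unknowns thus form a piecewise Lipschitz solution in $Q_R(0)$ for some $R>0$. This contradicts Theorem \ref{main}.
\end{proof}

\end{document}
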